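\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{When solvability implies quantum integrability in the multistate Landau-Zener problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patra and Yuzbashyan conjectured that, apart from certain trivial cases, an exactly solvable multistate Landau-Zener Hamiltonian has a nontrivial commuting partner polynomial in time. We prove the conjecture whenever the diabatic levels do not all cross at one point, and disprove it in every dimension $N\ge4$ when they do. The proof assumes only that, order by order in the coupling strength, the transition probabilities are elementary functions of the sweep rate. For distinct slopes this property is equivalent to an explicit system of quadratic equations for the couplings. The counterexample is the driven Tavis-Cummings chain. It has no nontrivial partner of any degree, and we obtain all its transition probabilities in terms of affine $q$-Krawtchouk polynomials. We also show that integrability is not sufficient for solvability, even in the maximal linear commuting family.
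\end{abstract}

\maketitle

\section{Introduction}

In the multistate Landau-Zener (LZ) problem a system evolves from $t=-\infty$ to $t=+\infty$ according to
\begin{equation}
i\frac{d\psi}{dt}=H(t)\psi,\qquad H(t)=A+Bt,
\end{equation}
with constant Hermitian $N\times N$ matrices $A$ and $B$. We take $B=\mathrm{diag}(b_j)$ and split $A=D+W$ into its diagonal part $D=\mathrm{diag}(a_j)$ and the couplings $W$. The lines $\ell_j(t)=b_jt+a_j$ are the diabatic levels. One seeks the probability $P_{jk}$ of ending on level $j$ after starting on level $k$. Exact answers are rare, and it is natural to ask what distinguishes the Hamiltonians that have them.

Patra and Yuzbashyan \cite{PY} proposed an answer. A matrix polynomial $I(t)$ of degree $p$ that commutes with $H(t)$ is \textit{trivial} if $I=\sum_{k=0}^pc_k(t)H^k$ with scalar polynomials $c_k$. The Hamiltonian is \textit{integrable} if it has a nontrivial Hermitian commuting partner of degree at most $N-2$. (They also exclude common constant symmetries. This is automatic if $H$ has none, and otherwise our results apply to its irreducible blocks.) They constructed partners for the equal slope, bow-tie, and generalized bow-tie models, and conjectured that integrability is necessary for solvability. The $2\times2$ problem, the $3\times3$ bow-tie model, and descendants of solvable models in other representations of a Lie algebra were set aside as understood. They also asked whether integrability is sufficient, in particular in the maximal linear commuting family.

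Later work has mostly gone from partners to solutions. Sinitsyn and Chernyak \cite{Six,Quest} found empirically that a model is solvable if cycles of coupled levels enclose zero area and uncoupled levels cross exactly. Sinitsyn, Yuzbashyan, Chernyak, Patra, and Sun \cite{SYCPS} showed how a partner that obeys a zero curvature condition leads to a solution, and Ref.~\cite{CSS} related the two approaches. Chernyak and Sinitsyn \cite{CS} argued that a general commuting operator need not suffice. They also noted that some solvable models lack the usual linear operator and arise as limits of models that have it. We know of no earlier proof that solvability forces the existence of a partner.

Such a proof requires a definition. For distinct slopes consider
\begin{equation}
H_{\tau,g}(t)=tB+\tau D+gW.
\label{family}
\end{equation}
After rescaling time, this is the original problem with sweep rate $\tau^{-2}$ and couplings multiplied by $g/\tau$. We call $H$ \textit{solvable} if every Taylor coefficient of every $P_{jk}(\tau,g)$ at $g=0$ is an elementary function of $\tau$, i.e. is built from $\tau$ by algebraic operations, exponentials, and logarithms. This is a weak requirement. It allows any analytic dependence on $g$, St\"uckelberg oscillations in $\tau$, and Stokes phases such as $\arg\Gamma(1+ig^2)$. The exact solutions of Refs.~\cite{Quest,SYCPS,CSS} do not depend on $\tau$ at all.

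Levels $j$ and $k$ cross at the time $t_{jk}$, and levels $j,l,k$ enclose a triangle of area $|\alpha_{jlk}|/2$, where
\begin{equation}
t_{jk}=-\frac{a_j-a_k}{b_j-b_k},\qquad
\phi_{jk}=\frac{(a_j-a_k)^2}{b_j-b_k},\qquad
\alpha_{jlk}=\phi_{jl}+\phi_{lk}+\phi_{kj}=(t_{jl}-t_{lk})^2\,\frac{(b_j-b_l)(b_l-b_k)}{b_j-b_k}.
\label{area}
\end{equation}
Our first result characterizes the solvable Hamiltonians.

\begin{theorem}\label{T1}
A Hamiltonian with distinct slopes is solvable if and only if
\begin{equation}
\sum_{l:\ \alpha_{jlk}=\alpha}(t_{jl}-t_{lk})\,W_{jl}W_{lk}=0\qquad\text{for all $j\ne k$ and all $\alpha\neq0$.}
\label{crit}
\end{equation}
\end{theorem}

The second proves the conjecture for every arrangement of levels but one.

\begin{theorem}\label{T2}
If two slopes coincide, $H$ is integrable. If the slopes are distinct, the diabatic levels do not all cross at one point, and $H$ is solvable, then $H$ is integrable. In the latter case $H_{1,g}(t)$ has an exact level crossing at a real $t$ for every sufficiently small $g$.
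\end{theorem}

When all levels cross at one point, $\tau$ drops out and our definition imposes nothing, so a counterexample must come with an actual solution. Let $M=N-1$, $\nu>-1$, and $g>0$. The driven Tavis-Cummings chain has states $n=0,\dots,M$ and nonzero matrix elements
\begin{equation}
H_{nn}=nt,\qquad H_{n-1,n}=H_{n,n-1}=g\sqrt{n(M+1-n)(n+\nu)}.
\label{chain}
\end{equation}
Sinitsyn and Li \cite{SL} gave a recursive algorithm for its transition probabilities. Closed expressions are known for the two extreme initial states \cite{SS} and for $N\le5$ \cite{LSCS}. We derive the whole matrix directly. Write $(x;q)_n=\prod_{j=0}^{n-1}(1-xq^j)$, let $\qb{M}{n}$ be the $q$-binomial coefficient, and put
\begin{equation}
q=e^{-2\pi g^2},\qquad \xi=q^{\nu+1},\qquad
\rho_n=\qb{M}{n}\frac{(\xi;q)_n}{\xi^{n}},\qquad
K_n(m)=\sum_{l=0}^{n}\frac{(q^{-n};q)_l\,(q^{-m};q)_l\,q^l}{(\xi;q)_l\,(q^{-M};q)_l\,(q;q)_l}.
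\label{Kdef}
\end{equation}

\begin{theorem}\label{T3}
The transition probabilities of the chain \eqref{chain} are
\begin{equation}
P_{nm}=\xi^M\rho_n\rho_m\,K_n(m)^2.
\label{Pchain}
\end{equation}
The chain has no nontrivial commuting partner of any degree, and for $N\ge4$ it is not a descendant of any smaller model. The conjecture therefore fails in every dimension $N\ge4$.
\end{theorem}

Section~\ref{S2} expresses integrability in terms of level crossings. Sections~\ref{S3} and~\ref{S4} prove Theorems~\ref{T1} and~\ref{T2}, and show that the conditions of Refs.~\cite{Six,Quest} are necessary when levels cross only in pairs. Section~\ref{S5} treats the maximal linear family, and Section~\ref{S6} solves the chain.

\section{Commuting partners and level crossings}
\label{S2}

A matrix is \textit{derogatory} if one of its eigenvalues has two independent eigenvectors, or equivalently if its minimal polynomial has degree less than $N$. For Hermitian matrices this is a level crossing. The link between crossings and linear partners was studied in Refs.~\cite{OWY,OY}. With polynomial partners and complex times it becomes an equivalence.

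\begin{proposition}\label{P1}
If $B$ is derogatory, or $H(t_0)$ is derogatory for some complex $t_0$, then $H$ is integrable. Otherwise every polynomial commuting partner is trivial.
\end{proposition}

We begin with the second statement. Let $I(t)$ be a partner of degree $p$. At every complex $t$ the matrices $1,H,\dots,H^{N-1}$ form a basis of the commutant of $H(t)$. Hence $I=\sum_{k<N}c_k(t)H^k$ with rational $c_k$ that have no finite poles. The matrices $(H/t)^k$ tend to the independent matrices $B^k$, so $t^{k-p}c_k(t)$ is bounded at infinity. Thus the $c_k$ are polynomials and vanish for $k>p$.

For the first statement, let $d$ be the degree of the minimal polynomial of $H(t)$ over $\mathbb C(t)$. Suppose $d=N$. Let $f$, of degree $m<N$, be the minimal polynomial of $H(t_0)$ or of $B$, and put respectively
\begin{equation}
I(t)=\frac{f(H(t))}{t-t_0}\qquad\text{or}\qquad I(t)=t^mf\bigl(H(t)/t\bigr).
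\label{partner}
\end{equation}
This is a polynomial in $t$ of degree at most $m-1\le N-2$. It is not a combination of $1,\dots,H^{m-1}$, because $1,\dots,H^m$ are independent over $\mathbb C(t)$. Its Hermitian and anti-Hermitian parts both commute with $H$, so one of them gives a nontrivial partner.

Suppose $d<N$. The minimal polynomial $f(t,E)=\sum_kf_k(t)E^k$ divides the characteristic polynomial, so it has total degree $d$. For any constant $Z$, the matrix $I=\sum_kf_k\sum_{r=0}^{k-1}H^rZH^{k-1-r}$ has degree at most $d-1$ and satisfies $[H,I]=[f(t,H),Z]=0$. Choose a real $t_0$ at which $f$ has simple roots. Let $Z$ project on one eigenvector of $H(t_0)$ with a degenerate eigenvalue $E$. Then $I$ is Hermitian, and $I(t_0)=\partial_Ef(t_0,E)Z$ is not a function of $H(t_0)$. This completes the proof.

Proposition~\ref{P1} contains the first assertion of Theorem~\ref{T2}. It also accounts for the three models of Ref.~\cite{PY}: the equal slope and generalized bow-tie models have parallel levels, and the bow-tie model has a crossing at $t=0$ for $N\ge4$.

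\section{Solvable Hamiltonians with distinct slopes}
\label{S3}

Here we prove Theorem~\ref{T1}. We first deform the problem to $\tau=0$ without changing the probabilities. The deformation produces iterated Fresnel integrals, and these must cancel if the answer is elementary.

\subsection{Deformation to a single crossing}
\label{S3A}

Consider $H=tB+W$ for any complex $W$ with zero diagonal. Let $\Gamma$ be diagonal with $\Gamma_{jj}=\sum_{l\ne j}W_{jl}W_{lj}/(b_j-b_l)$, and let $\eta=\max_j|\im\Gamma_{jj}|$. The substitution $\psi=(1+G_1/t+G_2/t^2)\tilde\psi$, where $[B,G_1]=-W$ and $[B,G_2]=\Gamma-WG_1$, turns the Hamiltonian into $tB+\Gamma/t+O(t^{-2})$. For $\eta<1/2$ the remainder is integrable in the interaction picture. Every solution is then $O(|t|^\eta)$ and is determined by either of the limits
\begin{equation}
\psi^\pm=\lim_{t\to\pm\infty}e^{i(Bt^2/2+\Gamma\ln|t|)}\psi(t).
\label{limits}
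\end{equation}
The matrix $S(W)$ defined by $\psi^+=S\psi^-$ is holomorphic in $W$ on this domain, and unitary for Hermitian $W$. The probabilities at $\tau=0$ therefore extend to functions $P^0_{jk}(W)=S_{jk}(W)\overline{S_{jk}(W^\dagger)}$ that are holomorphic near $W=0$. First order perturbation theory gives
\begin{equation}
P^0_{jk}(W)=\frac{2\pi W_{jk}W_{kj}}{|b_j-b_k|}+O(W^3),\qquad j\ne k.
\label{born}
\end{equation}

We now use the isomonodromy equation of Jimbo, Miwa, and Ueno \cite{JMU}, whose behavior at large $\tau$ was recently analyzed by Xu \cite{Xu}. For a matrix $V$ with zero diagonal define $\Theta(V)_{jk}=-t_{jk}V_{jk}$. Then
\begin{equation}
[B,\Theta(V)]=[D,V],\qquad [D,\Theta(V)]_{jk}=\phi_{jk}V_{jk},\qquad
[V,\Theta(V)]_{jk}=\sum_l(t_{jl}-t_{lk})V_{jl}V_{lk}.
\label{comm}
\end{equation}
Hence $H=tB+sD+V(s)$ and $I=tD+\Theta(V(s))$ satisfy the zero curvature condition $\partial_sH-\partial_tI=i[H,I]$ when
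\begin{equation}
V'=is[D,\Theta(V)]+i[V,\Theta(V)].
\label{flow}
\end{equation}
This flow preserves Hermiticity, the zero diagonal, and $\tr V^2$, so Hermitian solutions exist for all real $s$.

The flow also preserves the transition probabilities. Let $U_s$ be the propagator from $t=-T$ to $t=T$, and let $R(t,s)$ solve $i\partial_sR=IR$ with $R(t,0)=1$. Zero curvature gives $U_sR(-T,s)=R(T,s)U_0$. Since $\Theta_{jk}=0$ whenever $a_j=a_k$, an integration by parts shows that $e^{itsD}R(t,s)=1+O(1/|t|)$. So the entries of $U_s$ and $U_0$ have the same moduli as $T\to\infty$.

Put $V_{jk}(s)=w_{jk}(s)e^{i\phi_{jk}s^2/2}$ and $e_\alpha(s)=e^{i\alpha s^2/2}$. Equation~\eqref{flow} becomes
\begin{equation}
w'=\sum_{\alpha\ne0}e_\alpha(s)X_\alpha(w),\qquad
X_\alpha(w)_{jk}=i\sum_{l:\ \alpha_{jlk}=\alpha}(t_{jl}-t_{lk})w_{jl}w_{lk}.
\label{wflow}
\end{equation}
There is no term with $\alpha=0$, by Eq.~\eqref{area}. We have shown that
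\begin{equation}
P(\tau,g)=P^0\bigl(w(0)\bigr),\qquad\text{where}\quad w(\tau)=g\widehat W(\tau),\quad \widehat W_{jk}(\tau)=W_{jk}e^{-i\phi_{jk}\tau^2/2}.
\label{reduce}
\end{equation}

Condition \eqref{crit} says that $X_\alpha(W)=0$ for all $\alpha$. In that case $X_\alpha(\widehat W(\tau))=0$ as well, so $w$ is constant and $P=P^0(g\widehat W(\tau))$. Its Taylor coefficients are polynomials in the $e^{i\phi_{jk}\tau^2/2}$. This proves that Eq.~\eqref{crit} is sufficient.

\subsection{Iterated Fresnel integrals}

For a word $u=\alpha_1\dots\alpha_r$ in the finitely many nonzero areas, define
\begin{equation}
F_u(\tau)=\int_{0<s_1<\dots<s_r<\tau}e_{\alpha_1}(s_1)\cdots e_{\alpha_r}(s_r)\,ds_1\cdots ds_r,\qquad F_\emptyset=1,
\end{equation}
so that $F_{u\alpha}'=e_\alpha F_u$.

\begin{lemma}\label{L1}
The $F_u$ are linearly independent over the elementary functions.
\end{lemma}

First, no nonzero constant combination of the $e_\alpha$ has an elementary antiderivative. By Liouville's theorem \cite{Ros}, such a combination would equal $v'+\sum_jc_jv_j'/v_j$, with constants $c_j$ and with $v,v_j$ in the field generated by $\tau$ and the $e_\alpha$. For any character $\chi$ of the group generated by the areas, $e_\alpha\mapsto\chi(\alpha)e_\alpha$ is an automorphism of this field that commutes with differentiation. Linear combinations of these automorphisms isolate a single $e_\alpha$. That function would have an elementary antiderivative, which it does not \cite{Ros}.

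The rest is a standard argument for iterated integrals \cite{DDMS}. Take a nontrivial relation $\sum f_uF_u=0$ with elementary $f_u$. Choose it so that the maximal length $r$ of its words is as small as possible, and then so that it has the fewest words of that length. Normalize one of these words to have coefficient $1$. The derivative $\sum_u(f_u'+\sum_\alpha f_{u\alpha}e_\alpha)F_u=0$ has fewer words of length $r$, so all its coefficients vanish. Thus $f_u$ is constant for words of length $r$, and $\sum_\alpha f_{u\alpha}e_\alpha=-f_u'$ for words of length $r-1$. Taking $u$ to be the normalized word without its last letter contradicts the previous paragraph.

\subsection{Necessity of the quadratic equations}

Let $H$ be solvable, and regard the $X_\alpha$ as vector fields acting on functions of $w$. Each raises the degree of a homogeneous polynomial by one. Iterating the integral form of Eq.~\eqref{wflow} in Eq.~\eqref{reduce} gives, as a power series in $g$,
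\begin{equation}
P_{jk}(\tau,g)=\sum_{r\ge0}(-1)^r\sum_{\alpha_1,\dots,\alpha_r}F_{\alpha_1\dots\alpha_r}(\tau)\,\bigl(X_{\alpha_r}\cdots X_{\alpha_1}P^0_{jk}\bigr)\bigl(g\widehat W(\tau)\bigr).
\end{equation}
Let $j\ne k$. The coefficient of $g^{r+2}$ is a finite combination of the $F_u$ with elementary coefficients, in which the words of length $r$ come only from the quadratic term \eqref{born}. By Lemma~\ref{L1} their coefficients vanish identically for $r\ge1$. At $\tau=0$ this reads
\begin{equation}
X_{\alpha_r}\cdots X_{\alpha_1}(w_{jk}w_{kj})\big|_{w=W}=0\qquad\text{for every nonempty word.}
\label{words}
\end{equation}
Note that $X_{-\alpha}(W)=X_\alpha(W)^\dagger$, because $\alpha_{klj}=-\alpha_{jlk}$.

If $W_{jk}=0$, Eq.~\eqref{words} for the word $(\alpha,-\alpha)$ gives $|X_\alpha(W)_{jk}|^2+|X_{-\alpha}(W)_{jk}|^2=0$, as required.

Now let $W_{jk}\ne0$. It is enough to treat $\alpha>0$. The key point is that the solution of $dw/dz=X_\alpha(w)$, $w(0)=W$, is \textit{polynomial} in $z$. To see this, order the slopes increasingly and use the sign of $\alpha_{mln}$ in Eq.~\eqref{area}. For $m>n$ the derivative of $w_{mn}$ contains only products $w_{ml}w_{ln}$ with $m>l>n$. The entries below the diagonal are therefore polynomials, by induction on $m-n$. For $m<n$ only $l<m$ and $l>n$ occur. Each product then consists of an entry below the diagonal and an entry above it that is farther from the diagonal than $w_{mn}$. These entries are polynomials too, by downward induction on $n-m$.

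By Eq.~\eqref{words} for the words $\alpha\dots\alpha$, the product $w_{jk}(z)w_{kj}(z)$ equals the nonzero constant $|W_{jk}|^2$. Two polynomials with a nonzero constant product are both constant. Hence $X_\alpha(W)_{jk}=X_\alpha(W)_{kj}=0$, and Theorem~\ref{T1} is proved.

\section{Integrability of solvable Hamiltonians}
\label{S4}

In this section the slopes are distinct and, until Section~\ref{S4C}, Eq.~\eqref{crit} holds. We show that a certain differential on the spectral curve has no periods. Without level crossings, one of its periods would approach twice the area of a triangle of diabatic levels.

\subsection{Vanishing periods}

\begin{lemma}\label{L2}
Let $\gamma$ be a closed path in the complex $t$ plane along which an eigenvalue $E(t)$ of $H_{1,g}(t)$ stays simple and returns to its initial value. If $\Pi(t)$ is its spectral projector, then $\oint_\gamma\tr(\Pi D)\,dt=0$.
\end{lemma}

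Put $W(s)_{jk}=W_{jk}e^{i\phi_{jk}s}$. Equations~\eqref{crit} and~\eqref{comm} give $[W(s),\Theta(W(s))]=0$. Therefore $H=tB+\tau D+gW(s)$ and $I=tD+g\Theta(W(s))$ obey the Lax equation
\begin{equation}
\tau\,\partial_sH=i[H,I].
\label{lax}
\end{equation}
The characteristic polynomial of $H$ is thus independent of the complex variable $s$ for every $\tau$, and so is $\tr(\Pi D)=\partial_\tau E$. From now on $\tau=1$.

The projector $\Pi(t,s)$ is the adjugate of $E-H$ divided by an $s$-independent function. Its entries are therefore finite sums of exponentials $e^{i\omega s}$ with real $\omega$ and with coefficients holomorphic along $\gamma$. Since $\tr\Pi=1$, some $\Pi_{rr}$ is not identically zero. After a small deformation of $\gamma$, the coefficient of the lowest frequency that occurs in $\Pi_{rr}$ has no zeros on $\gamma$. This term dominates for large $\im s$. So $|\Pi_{rr}|$ is bounded away from zero for $t\in\gamma$ and $s$ on a suitable horizontal line. There the right and left eigenvectors $x=\Pi|r\rangle/\Pi_{rr}$ and $y=\langle r|\Pi$ are single valued along $\gamma$, satisfy $yx=1$, and are bounded together with $\partial_tx$.

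Equation~\eqref{lax} and the simplicity of $E$ give $\partial_sx=-i(I-\mu)x$ and $\partial_sy=iy(I-\mu)$, where $\mu=(Ix)_r$ is single valued. Since $\partial_tI=D$,
\begin{equation}
\partial_s(y\,\partial_tx)=-i\,yDx+i\,\partial_t\mu,\qquad\text{hence}\qquad
\partial_s\oint_\gamma y\,\partial_tx\,dt=-i\oint_\gamma\tr(\Pi D)\,dt.
\end{equation}
The last integral does not depend on $s$, while $\oint_\gamma y\,\partial_tx\,dt$ is bounded on the whole line. So the last integral vanishes, which proves the lemma. The mechanism resembles the vanishing of Chern numbers for bands with polynomial projectors \cite{DR}.

Next we let $g\to0$ along a fixed sequence. On compact sets of $t$ that avoid the crossing times, the eigenvalues are eventually simple, with $E_j\to\ell_j$ and $\Pi_j\to|j\rangle\langle j|$ uniformly. Call $j$ and $k$ \textit{linked} if, for each small $\varepsilon>0$ and all sufficiently small $g$ in the sequence, $E_j$ stays simple along the real segment from $t_{jk}-\varepsilon$ to $t_{jk}+\varepsilon$ and arrives as $E_k$.

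\begin{lemma}\label{L3}
If consecutive members of a cycle $j_1,\dots,j_r,j_{r+1}=j_1$ are linked, then $\sum_n\phi_{j_nj_{n+1}}=0$.
\end{lemma}

Apply Lemma~\ref{L2} to the loop made of these $r$ segments, joined by paths in the upper half plane on which $E=E_{j_n}$. On a real segment $\Pi$ is an orthogonal projector, so the segment contributes at most $2\varepsilon\|D\|$. On the joining paths $\tr(\Pi D)\to a_{j_n}$. Letting $g\to0$ and then $\varepsilon\to0$, we obtain
\[
0=\sum_n(a_{j_n}-a_{j_{n+1}})\,t_{j_nj_{n+1}}=-\sum_n\phi_{j_nj_{n+1}}.
\]

\subsection{Existence of a level crossing}

We now prove Theorem~\ref{T2}. Several levels pass through one point exactly when their points $(b_j,a_j)$ are collinear. By hypothesis, then, the convex hull of all these points has three vertices $j_1,j_2,j_3$, and $\alpha_{j_1j_2j_3}\ne0$.

Suppose that along some sequence $g\to0$ the spectrum of $H_{1,g}(t)$ is simple for all real $t$. The eigenvalues then keep their order along the real axis. Let $j,k$ be two vertices of the hull. Among the levels that pass through their crossing point, $j$ and $k$ have the two extreme slopes. So $\ell_j$ is the highest, or the lowest, level of this group just before $t_{jk}$, and $\ell_k$ occupies the same position just after. Hence $j$ and $k$ are linked. Lemma~\ref{L3} gives $\alpha_{j_1j_2j_3}=0$, a contradiction. There is thus a real crossing for every sufficiently small $g$.

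The pairs $(g,t)\in\mathbb C^2$ for which $H_{1,g}(t)$ is derogatory form an algebraic set. Its projection to the $g$ line is infinite, and so omits at most finitely many points. The projection is also closed: $B$ has simple spectrum, so $t$ stays bounded when $g$ does. Hence it contains $g=1$, and $H$ is integrable by Proposition~\ref{P1}.

\subsection{Linear commuting partner}
\label{S4C}

When the levels cross only in pairs, the partner can be written down. Call $j$ and $k$ coupled if $W_{jk}\ne0$.

\begin{corollary}\label{C1}
Let $N\ge3$, let the slopes be distinct, and let no three diabatic levels meet at a point. The following are equivalent.

(a) $H$ is solvable.

(b) The probabilities $P_{jk}(\tau,g)$ do not depend on $\tau$.

(c) For some real diagonal $\Lambda$, the matrix $I=tD+\tau\Lambda+g\Theta(W)$ commutes with $H_{\tau,g}(t)$ for all $t,\tau,g$.

(d) The sum of the $\phi_{jk}$ vanishes around every cycle of coupled levels, and for every uncoupled pair the second order coupling $\sum_{l\ne j,k}W_{jl}W_{lk}/(\ell_j-\ell_l)$ vanishes at $t=t_{jk}$.
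\end{corollary}

The zero area condition in (d) means that $\phi_{jk}=\Lambda_j-\Lambda_k$ on coupled pairs, for some $\Lambda$. By Eq.~\eqref{comm}, (c) is this condition together with $[W,\Theta(W)]=0$. Under zero area, all $l$ with $W_{jl}W_{lk}\ne0$ have the same $\alpha_{jlk}=\Lambda_j-\Lambda_k-\phi_{jk}$, which is nonzero because there are no triple points. Coupled pairs then have no such $l$, and Eq.~\eqref{crit} is equivalent to $[W,\Theta(W)]=0$. Moreover, $(\ell_j-\ell_l)(t_{jk})=-\alpha_{jlk}/(t_{jl}-t_{lk})$. Thus (c) and (d) are equivalent, and each amounts to zero area together with Eq.~\eqref{crit}.

Assume (a), so that Eq.~\eqref{crit} holds. Near the crossing of a coupled pair, degenerate perturbation theory gives a gap of at least $2g|W_{jk}|-O(g^2)$, so the pair is linked. Lemma~\ref{L3} yields zero area, and hence (c). If (c) holds, $\widehat W(\tau)$ is conjugate to $W$ by a diagonal unitary matrix, and $P=P^0(g\widehat W(\tau))=P^0(gW)$. This is (b), which implies (a).

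The partner in (c) is nontrivial, since $D$ is not a combination of $B$ and the identity. That such a partner leads to (b), and to the independent crossing formula as $\tau\to\infty$, is the method of Ref.~\cite{SYCPS}. Condition (d) is the perturbative form of the test of Refs.~\cite{Six,Quest,CSS}. What is new is that (a) implies (c) and (d), so that no solvable model with pairwise crossings escapes this method.

\section{Maximal linear family}
\label{S5}

We turn to the question of sufficiency raised in Ref.~\cite{PY}. A general member $\sum_jd_jH_j(t)$ of the maximal linear commuting family has
\begin{equation}
b_j=d_j,\qquad W_{jk}=\gamma_j\gamma_k\frac{d_j-d_k}{\varepsilon_j-\varepsilon_k},\qquad
a_j=-\sum_{k\ne j}\gamma_k^2\,\frac{d_j-d_k}{\varepsilon_j-\varepsilon_k},
\end{equation}
with real parameters and distinct $\varepsilon_j$. Rescaling $W$ alone leads out of the family. To stay inside it, we take $\gamma_1=1$ and $\gamma_2=\dots=\gamma_N=g$, and vary the sweep rate by considering $tB+\tau A$.

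\begin{proposition}\label{P2}
For $N\ge3$ and distinct $d_j$, the coefficient of $g^4$ in $P_{23}$ is not an elementary function of $\tau$.
\end{proposition}

At $g=0$ we have $t_{1j}=1/(\varepsilon_j-\varepsilon_1)$, so $t_{21}\neq t_{13}$ and $\alpha=\alpha_{213}\ne0$. We use Eq.~\eqref{reduce} with $w(\tau)=\tau\widehat W(\tau)$. The entries $w_{1j}$ and $w_{j1}$ are of order $g$, and the others are of order $g^2$. Equation~\eqref{wflow} gives
\[
w_{23}(0)=w_{23}(\tau)-i(t_{21}-t_{13})\,w_{21}(\tau)w_{13}(\tau)F_\alpha(\tau)+O(g^3).
\]
The linear term of $S_{23}(w)$ is a nonzero multiple of $w_{23}$, and its quadratic term is elementary at order $g^2$. Hence the coefficient of $g^4$ in $P_{23}$ is $|f_0+f_1F_\alpha|^2$, with elementary $f_0,f_1$ and $f_1\ne0$. Since $|F_\alpha|^2=F_{\alpha,-\alpha}+F_{-\alpha,\alpha}$, Lemma~\ref{L1} proves the claim.

\section{Tavis-Cummings chain}
\label{S6}

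Here we prove Theorem~\ref{T3}, starting with its algebraic part.

\subsection{Absence of commuting partners}

The slopes in Eq.~\eqref{chain} are distinct. For every complex $t$ the matrix $H(t)$ is tridiagonal with nonzero couplings, so each eigenvector is determined by its first component. Thus $H(t)$ is never derogatory, and by Proposition~\ref{P1} all its partners are trivial. This includes the time-quadratic operators found for chains in Ref.~\cite{CS}.

Consider the complex Lie algebra generated by $A$ and $B$. Commutation with $B$ separates $A$ into $A_+=\sum_nc_n|n\rangle\langle n-1|$ and $A_-=A_+^\dagger$, where $c_n=H_{n,n-1}$. Commutation with the diagonal matrix $[A_+,A_-]$ multiplies $|n\rangle\langle n-1|$ by $2c_n^2-c_{n+1}^2-c_{n-1}^2$. These numbers are distinct, because $c_n^2$ is a cubic polynomial in $n$. The algebra therefore contains every $|n\rangle\langle n-1|$ and likewise every transpose, so it contains $sl(N)$. A descendant of an $L\times L$ model generates an algebra of dimension at most $L^2+1$, counting the identity. This is less than $N^2-1$ for $L<N$, so the chain is not such a descendant.

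\subsection{Integral solutions}

We use Selberg-type integrals and Aomoto's integration by parts \cite{Aomoto}. Related integral solutions appear in Refs.~\cite{Nagoya,Yuz}. Let $\lambda,\kappa$ be small and positive, let $s=e^{i\pi/4}t$, and put
\begin{equation}
\Phi=\prod_{j=1}^M|x_j|^\lambda e^{-x_j^2/2-sx_j}\prod_{j<k}|x_j-x_k|^{2\kappa}.
\end{equation}
Let $\sigma_r$ be the $r$th elementary symmetric polynomial in $1/x_1,\dots,1/x_M$, and let $\sigma_r^{(j)}$ be the same with $1/x_j$ omitted. For $0\le l\le M$ define a vector $Z^{(l)}$ with components $Z_r=\int\Phi\,\sigma_r\,d^Mx$, integrated over $x_1>\dots>x_l>0>x_{l+1}>\dots>x_M$.

Since $\Phi$ vanishes on the boundary, $\sum_j\int\partial_j(\Phi\sigma_r^{(j)})\,d^Mx=0$. We also have
\begin{gather*}
\sum_j\frac{\sigma_r^{(j)}}{x_j}=(r+1)\sigma_{r+1},\qquad
\sum_j\sigma_r^{(j)}=(M-r)\sigma_r,\qquad
\sum_{j<k}\frac{\sigma_r^{(j)}-\sigma_r^{(k)}}{x_j-x_k}=\frac{r(r+1)}2\sigma_{r+1},\\
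\sigma_r\sum_jx_j=\sum_jx_j\sigma_r^{(j)}+(M-r+1)\sigma_{r-1}.
\end{gather*}
Together these show that every $Z^{(l)}$ solves
\begin{equation}
i\frac{dZ_r}{dt}=(r-M)tZ_r-ie^{i\pi/4}\bigl[(r+1)(\lambda+r\kappa)Z_{r+1}+(M-r+1)Z_{r-1}\bigr].
\label{Zeq}
\end{equation}
The product of the two couplings between $r$ and $r+1$ is $-i(r+1)(M-r)(\lambda+r\kappa)$. At
\begin{equation}
\kappa=ig^2,\qquad\lambda=ig^2(\nu+1),
\label{phys}
\end{equation}
a constant diagonal change of basis therefore turns Eq.~\eqref{Zeq} into the Schr\"odinger equation for $H(t)-Mt$. We write $q=e^{2\pi i\kappa}$ and $\xi=e^{2\pi i\lambda}$, in agreement with Eq.~\eqref{Kdef} at these values. For Eq.~\eqref{Zeq}, $\im\Gamma$ is linear in the real parts of $\lambda$ and $\kappa$. So by Section~\ref{S3A} its matrix $S$ is holomorphic on a convex domain of $(\lambda,\kappa)$ that contains both the values \eqref{phys} and small positive values. We keep $\lambda,\kappa$ small and positive for now.

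Define $Y_n^+$ by the same integrals with $x_1>\dots>x_n>0$, and with the other $M-n$ variables, now called $z_j$, ordered along a horizontal line $\im z=-c<0$. In $\Phi$ we use the principal branches of $z_j^\lambda$ and $(x_k-z_j)^{2\kappa}$. The result is holomorphic in a common shift of the $z_j$ and invariant under real shifts, so it does not depend on $c$.

Let $c\to0$. Each $z_j<0$ gives a factor $e^{-i\pi\lambda}$, and each pair $z_j>x_k$ gives a factor $q$. Summing over the interlacings of the $x_k$ with the positive $z_j$ produces a $q$-binomial coefficient:
\begin{equation}
Y^+_n=\sum_{l\ge n}\qb{l}{n}e^{-i\pi\lambda(M-l)}Z^{(l)}.
\label{Yplus}
\end{equation}
In particular, $Y_n^+$ is a solution.

For $t\to+\infty$ choose instead $c=\im s$, and substitute $x_k=u_k/t$ and $z_j=-s+v_j$ with real $v_j$. Then $1/x_k=t/u_k$ and $1/z_j=O(1/t)$, so $\sigma_n$ is of order $t^n$ and every other $\sigma_r$ is $O(t^{n-1})$. Remove a common power of $t$, a constant phase, and the factor $e^{(M-n)s^2/2}$. By dominated convergence, component $n$ then tends to the product of the ordered integrals
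\[
\int\prod_ku_k^{\lambda-1}e^{-e^{i\pi/4}u_k}\prod_{k<k'}|u_k-u_{k'}|^{2\kappa}\,du\qquad\text{and}\qquad
\int\prod_je^{-v_j^2/2}\prod_{j<j'}|v_j-v_{j'}|^{2\kappa}\,dv.
\]
The second is positive. By homogeneity the first is a positive integral times a phase. The other components are smaller by a factor $O(1/t)$. Since every solution is $O(t^\eta)$ with $2\eta<1$, the limit \eqref{limits} of $Y_n^+$ at $+\infty$ is a nonzero multiple of $|n\rangle$.

The reflection $x\to-x$ gives $Z^{(l)}_r(-t)=(-1)^rZ_r^{(M-l)}(t)$. Consequently
\begin{equation}
Y^-_m=\sum_{l\le M-m}\qb{M-l}{m}e^{-i\pi\lambda l}Z^{(l)}
\label{Yminus}
\end{equation}
is a solution whose limit at $-\infty$ is a nonzero multiple of $|m\rangle$.

\subsection{Transition probabilities}

The $K_n(m)$ of Eq.~\eqref{Kdef} are the affine $q$-Krawtchouk polynomials. We need their second series representation and their orthogonality relation, from Section 14.16 of Ref.~\cite{KLS} with $pq=\xi$:
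\begin{gather}
K_n(m)=\frac{(-\xi)^nq^{n(n-1)/2}}{(\xi;q)_n}\sum_{l=0}^n\frac{(q^{-n};q)_l\,(q^{m-M};q)_l}{(q^{-M};q)_l\,(q;q)_l}\Bigl(\frac{q^{1-m}}{\xi}\Bigr)^l,\label{K2}\\
\sum_{m=0}^M\rho_mK_n(m)K_{n'}(m)=\frac{\delta_{nn'}}{\xi^M\rho_n}.\label{orth}
\end{gather}

The $q$-binomial inversion of Eq.~\eqref{Yplus} is $e^{-i\pi\lambda(M-l)}Z^{(l)}=\sum_{n\ge l}(-1)^{n-l}q^{\binom{n-l}2}\qb{n}{l}Y_n^+$. Substituting it into Eq.~\eqref{Yminus}, we find
\begin{equation}
Y_m^-=e^{i\pi\lambda M}\sum_n(-1)^nR_{nm}Y_n^+,\qquad
R_{nm}=\sum_l(-1)^lq^{\binom{n-l}2}\qb{n}{l}\qb{M-l}{m}\xi^{-l}.
\end{equation}
Now
\[
(-1)^lq^{\binom{n-l}2}\qb{n}{l}=q^{\binom n2}\frac{(q^{-n};q)_l\,q^l}{(q;q)_l},\qquad
\qb{M-l}{m}=\qb{M}{m}\frac{q^{-ml}(q^{m-M};q)_l}{(q^{-M};q)_l}.
\]
By Eq.~\eqref{K2}, $R_{nm}=\qb{M}{m}(\xi;q)_n(-\xi)^{-n}K_n(m)$. So $S_{nm}$ is $K_n(m)$ times a factor that depends only on $n$ and a factor that depends only on $m$. As $K_n(0)=K_0(m)=1$, this gives
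\begin{equation}
S_{nm}S_{00}=K_n(m)\,S_{n0}S_{0m}.
\label{cross}
\end{equation}
Equation~\eqref{cross} continues analytically from small positive $\lambda,\kappa$ to the values \eqref{phys}. It is unchanged by a diagonal change of basis, so it holds for the unitary $S$ matrix of the chain.

The amplitude $S_{00}$ is analytic in $g$ and tends to $1$ as $g\to0$, so it vanishes at most at isolated values of $g$. Elsewhere $S_{nm}=u_nv_mK_n(m)$, where $u_n\ne0$ by unitarity. Orthogonality of row $n\ge1$ to row $0$ gives $\sum_m|v_m|^2K_n(m)=0$. By Eq.~\eqref{orth} the matrix $K_n(m)$ is invertible and these equations force $|v_m|^2\propto\rho_m$. Normalizing the rows then gives $|u_nv_m|^2=\xi^M\rho_n\rho_m$. This is Eq.~\eqref{Pchain}, and continuity covers the remaining $g$. Theorem~\ref{T3} is proved.

For $m=0$ and $m=M$, Eq.~\eqref{Pchain} reproduces the $q$-binomial distributions of Ref.~\cite{SS}. For $N=4$ and $\nu=0$ it gives, for example, $P_{11}=q(1-q^2-q^3)^2$, in agreement with Ref.~\cite{LSCS}.

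\section{Discussion}

The conjecture of Ref.~\cite{PY} depends on the arrangement of the diabatic levels. With parallel levels a partner always exists. With distinct slopes and more than one crossing point, solvability forces a partner to exist. With a single crossing point there are solvable models without partners in every dimension $N\ge4$. In the other direction, even the maximal number of linear partners does not make the probabilities elementary.

The chain is a block of the inhomogeneous Tavis-Cummings model in the limit of equal spin splittings \cite{SL}, and that model has commuting partners. One might try to save the conjecture by admitting blocks of limits of integrable Hamiltonians. Without further restrictions this makes it empty. For any nonscalar $H$, the Hamiltonian $H(t)\otimes1+\epsilon\,1\otimes(t\sigma_z+\sigma_x)$ has the nontrivial partner $H(t)\otimes1$, and it tends to $H\oplus H$ as $\epsilon\to0$.

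Several questions remain open. Our definition of solvability treats the sweep rate and the coupling strength as independent parameters. It does not cover a formula valid only at an isolated coupling strength, or one that involves nonelementary functions of $\tau$. When three or more levels meet, Theorem~\ref{T2} gives a partner of degree at most $N-2$, and we have not proved that it can be chosen linear. Finally, we have not classified the models with a single crossing point that admit closed formulas. Theorem~\ref{T3} shows that commuting partners will not find all of them.

\end{document}
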